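\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newcommand{\bR}{{\bf R}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cD}{{\cal D}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\begin{document}
\title{Closed $G_2$-structures on co-associative Kovalev-Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The purpose of this article is to determine which monodromy data on a $3$-manifold come from a closed $G_2$-structure with a co-associative $K3$ fibration. Recall that a $3$-form $\phi$ on a $7$-manifold $M$ is \emph{positive} if it is pointwise equivalent to the standard form with stabiliser $G_2$. It then defines an orientation and a metric. It is a \emph{closed $G_2$-structure} if $d\phi=0$, and is \emph{torsion-free} if also $d*\phi=0$. A $4$-dimensional submanifold on which $\phi$ vanishes is \emph{co-associative}.

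Donaldson \cite{D1} proposed to study these structures through Kovalev-Lefschetz (KL) fibrations $\pi:M\to B$. Here $B$ is a $3$-manifold and the fibres are $K3$ surfaces which acquire a node over a link $L\subset B$. The cohomology of the fibres forms a flat bundle $\cH$. A class $\Phi\in H^3(M)$ determines a twisted class $\chi=b(\Phi)$ on $B$, and hence an affine bundle $\cH_\chi$. Write $[B]\in H^3(M)$ for the pull-back of the fundamental class. Conjecture 1 of \cite{D1} has two parts, whose terms are recalled in Section 2.
\begin{enumerate}
\item A positive section of $\cH_\chi$ avoiding excess $-2$ classes should give, for all large $R$, a closed $G_2$-structure in the class $\Phi+R[B]$ for which $\pi$ has co-associative fibres.
\item If the section is maximal, this structure should exist and be torsion-free.
\end{enumerate}
Donaldson also hoped for converse statements, passing from structures on $M$ to sections.

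We prove a corrected form of the first part, together with its converse. One more condition is needed along the link, which we call \emph{trivalence}: the period of the vanishing cycle must have a three-pronged singularity, like $\Re w^{3/2}$.

\begin{thm}
Monodromy data $(B,L,\cH,\chi)$ are realised by a KL fibration with a closed $G_2$-structure and co-associative fibres if and only if $\cH_\chi$ has a trivalent positive section which avoids excess $-2$ classes.

Given such a section $h$, there are a KL fibration $\pi:M\to B$ and a class $\Phi$ with $b(\Phi)=\chi$ such that $\Phi+R[B]$ contains a structure of this kind for every large $R$. Outside an arbitrarily small neighbourhood of $L$ the fibres are hyperk\"ahler, with periods $dh$.
\end{thm}

The converse makes no assumption that the fibres are small or close to hyperk\"ahler. Theorem 1 differs from the first part of the conjecture in two ways: we assume trivalence, and the smooth fibration is constructed from the section instead of being given in advance. Neither change can be avoided.

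\begin{thm}
Both parts of the conjecture are false as stated. More precisely:
\begin{enumerate}
\item There is a KL fibration over $T^3$, with a two-component link, for which some $\cH_\chi$ has a positive section avoiding excess $-2$ classes, but no KL fibration with the same link and the same $\cH$ has a closed $G_2$-structure with co-associative fibres.
\item There is a smooth $K3$ bundle over $T^3$ for which some $\cH_\chi$ has a maximal positive section avoiding $-2$ classes, but which has no closed $G_2$-structure with co-associative fibres.
\end{enumerate}
In both cases the non-existence holds in every cohomology class.
\end{thm}

We do not prove the corrected form of the torsion-free assertion. Nor do we classify the smooth fibrations, with given monodromy data, which carry these structures.

Over a ball of smooth fibres, the construction of closed forms is due to Donaldson \cite[Section 2]{D1}; see also \cite{Li}. Proposition 5 of \cite{D1} states, without proof, that a closed structure gives a positive section, and Section 3 below proves a $C^1$ version of this with the two further properties that we need. The singularities were introduced by Kovalev \cite{K}, whose programme for fibring twisted connected sums was taken up by Englebert \cite{E}. Torus fibres were treated by Baraglia \cite{B1}. Trivalence is the counterpart, for sections which need not be maximal, of the nondegeneracy condition for two-valued harmonic functions in \cite{D2}. Our first counterexample is related to the absence of a quadratic differential on a torus with just one simple zero and one simple pole \cite{MS}. The second uses Baraglia's non-trivial families of $K3$ surfaces \cite{B2}.

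\section{Positive sections}

\subsection{Co-associative fibrations}

We use two pieces of linear algebra.

First, suppose that a $3$-form $\phi$ on a $7$-dimensional space $W$ vanishes on a $4$-dimensional subspace $V$. Contraction gives a map $\omega:W/V\to\Lambda^2V^*$. This is \emph{hypersymplectic} if it is injective and its image is definite for the wedge product, which is the case when $\phi$ is positive. A hypersymplectic $\omega$ orients $W/V$, and there is a unique complement to $V$ in which $\phi=\omega+\lambda$ with $\lambda\in\Lambda^3(W/V)^*$. The form $\phi$ is positive exactly when $\lambda>0$; see \cite[Section 2]{D1}. So if $\nu$ is a positive volume form on $W/V$, then
\begin{itemize}
\item $\phi+R\nu$ is positive for large $R$ if $\omega$ is hypersymplectic;
\item $\phi+R\nu$ is positive for all $R\geq0$ if $\phi$ is positive.
\end{itemize}

Second, let $\Omega\ne0$ be a $(3,0)$-form on $\bC^3$, and let $\sigma$ be a real $2$-form which \emph{tames} the complex structure, that is, has positive $(1,1)$ part. Then $\Re\Omega+dt\wedge\sigma$ is positive on $\bC^3\times\bR$. Indeed a shear removes the remaining part of $\sigma$, and rescaling $t$ then gives the standard form. Similarly, on a complex surface, the real and imaginary parts of a nowhere zero $(2,0)$-form and a taming form make a hypersymplectic triple.

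A \emph{KL fibration} is a smooth map $\pi:M\to B$ of closed, connected, oriented manifolds of dimensions $7$ and $3$ with the following properties. Its critical set is a $1$-manifold, mapped diffeomorphically to a link $L$. Its regular fibres are $K3$ surfaces. Near each critical point there are oriented charts in which
\begin{equation}\label{chart}
\pi(\zeta,t)=(q(\zeta)+E(\zeta,t),\,t),\qquad q=\zeta_1^2+\zeta_2^2+\zeta_3^2,\qquad E=O(|\zeta|^3).
\end{equation}

Let $\Lambda$ be the $K3$ lattice. A \emph{root} is a class $\delta\in\Lambda$ with $\delta^2=-2$. \emph{Monodromy data} consist of $B$, $L$, a local system $\cH$ of lattices isometric to $\Lambda$ over $B\setminus L$, and a class $\chi\in H^1(B;\underline\cH)$. We require each meridian of $L$ to act by reflection in a root, and $\underline\cH$ is the sheaf on $B$ of real flat sections. The class $\chi$ defines a flat affine orbifold bundle $\cH_\chi$.

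For a KL fibration, $\cH$ is the second cohomology of the fibres, and there is an exact sequence \cite[Section 3]{D1}
$$0\to H^3(B)\to H^3(M)\stackrel{b}{\to}H^1(B;\underline\cH)\to0 .$$
Let $\phi$ be a closed $3$-form vanishing on the smooth fibres. Over a small ball write $\phi=d\eta$. The classes of $\eta$ on the smooth fibres make up a section $h$ of $\cH_\chi$ over $B\setminus L$, where $\chi=b[\phi]$. For a tangent vector $\xi$ to $B\setminus L$ the form $\omega(\xi)$ on the fibre is closed, and
\begin{equation}\label{der}
\partial_\xi h=[\omega(\xi)].
\end{equation}

\subsection{Behaviour along the link}

Take tubular co-ordinates $(w,t)\in\bC\times\bR/\bZ$ about a component of $L$, and put $w=z^2=re^{i\theta}$. Let $s$ be the reflection in the root $\delta$ belonging to this component. With a suitable origin, a section is a function $h(z,t)$, for $t\in\bR$, with
$$h(-z,t)=s\,h(z,t),\qquad h(z,t+1)=g\,h(z,t).$$
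Here $g$ is an affine isometry commuting with $s$. Replacing $g$ by $gs$ if necessary, we suppose that its linear part fixes $\delta$. Write
$$h=h^\perp-\tfrac12u\,\delta,\qquad u=\delta\cdot h .$$
Then $h^\perp$ takes values in $\delta^\perp$ and is even in $z$, while $u$ is odd in $z$ and periodic in $t$.

Following \cite{D1}, a smooth section is \emph{positive} if, away from $L$, its derivative maps onto a positive $3$-plane and, near $L$,
$$h^\perp=\gamma(t)+\Re(\kappa_0(t)w)+O(|z|^4),\qquad u=c_t(z)+O(|z|^5).$$
Here $\gamma',\Re\kappa_0,\Im\kappa_0$ must span a positive $3$-plane, and $c_t$ is a real cubic form on $\bC$. The section \emph{avoids excess $-2$ classes} if no root is orthogonal to these $3$-planes, apart from $\pm\delta$ along $L$. It is \emph{maximal} if its image has zero mean curvature away from $L$.

\begin{defn}
A positive section is \emph{trivalent} if every $c_t$ has three distinct real linear factors.
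\end{defn}

It is convenient to have a version of these conditions which does not depend on the tubular co-ordinates.

\begin{defn}
A section over $B\setminus L$ is \emph{admissible} if it is smooth and positive, no root is orthogonal to the image of its derivative, and near each component of $L$:
\begin{enumerate}
\item $h^\perp$ extends to a $C^1$ map whose derivative along $L$ maps onto a positive $3$-plane, orthogonal to no root except $\pm\delta$;
\item $u=r^{3/2}f(\theta,t)+e$, where $e=o(r^{3/2})$, $de=o(r^{1/2})$, and $f$ is smooth with exactly three zeros, all simple, in each interval $\theta_0\leq\theta<\theta_0+2\pi$.
\end{enumerate}
\end{defn}

A trivalent positive section avoiding excess $-2$ classes is admissible. In the other direction we have the following.

\begin{lem}\label{germ}
Let $h$ be admissible.
\begin{enumerate}
\item The function $f$ is homotopic, through functions of the same kind, to $\Re(\beta(t)e^{3i\theta/2})$ for some smooth $\beta:\bR/\bZ\to\bC^*$.
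\item Let $h_1$ be a section near $L$, smooth off $L$, which satisfies the two numbered conditions of Definition 2. Suppose that $h_1^\perp$ has the same $1$-jet as $h^\perp$ along $L$, and that its function $f_1$ is homotopic to $f$. Then there is an admissible section equal to $h_1$ near $L$ and equal to $h$ outside any prescribed neighbourhood of $L$.
\end{enumerate}
\end{lem}

For the first item, label the zeros of $f$ in increasing order as $\theta_j(t)$, $j\in\bZ$, so that $\partial_\theta f$ has sign $(-1)^j$ at $\theta_j$. Then $\theta_{j+3}=\theta_j+2\pi$, and increasing $t$ by $1$ shifts the labels by an even integer. The averages $\bar\theta_j=(\theta_{j-1}+\theta_j+\theta_{j+1})/3$ are spaced by $2\pi/3$. They are the zeros of $\sin(3(\theta-\bar\theta_0)/2)$, which is periodic in $t$. Move each $\theta_j$ linearly to $\bar\theta_j$. The functions with prescribed simple zeros and signs form a convex set, so a partition of unity gives the homotopy.

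For the second item, join $h^\perp$ to $h_1^\perp$ by a cut-off function at a small radius. The change tends to zero in $C^1$ with the radius. Now fix a homotopy $f_\tau$ from $f$ to $f_1$. Going inwards, we change $u$ in three stages: cut off the error $e$; pass through $r^{3/2}f_{\tau(r)}$, with $|r\tau'(r)|$ small; and cut in the error term of $h_1$. The pair $(f_\tau,\partial_\theta f_\tau)$ never vanishes. So, when all this takes place at small enough radii, the new function satisfies
$$C^{-1}r^{1/2}\leq|du|\leq Cr^{1/2},$$
with $C$ depending only on the homotopy.

The new tangent planes are therefore as close as we please to the planes along $L$, and in particular they are positive. The loci of planes orthogonal to the various roots form a locally finite collection in the Grassmannian of positive $3$-planes. Thus only $\pm\delta$ could be orthogonal to one of the new planes, and this is excluded off $L$ since $du\neq0$. This proves the lemma.

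\medskip

In particular, any admissible section can be changed near $L$ to
\begin{equation}\label{normal}
h^\perp=\gamma(t)+\Re(\kappa_0(t)w),\qquad u=\Re(\beta(t)z^3).
\end{equation}
It is then a trivalent positive section avoiding excess $-2$ classes. So in proving Theorem 1 we may work with admissible sections.

\section{From $3$-forms to sections}

\subsection{The smooth fibres}

We recall some facts about Seiberg-Witten invariants of families. Consider a smooth $K3$ bundle over a closed oriented surface, with trivial monodromy on cohomology, and fix a root $\delta$. The ${\rm Spin}^c$ structure with $c_1=2\delta$ has formal dimension $-2$, so counting solutions in the family gives an integer. Since $b^+=3$, this depends on a chamber.

Fix a positive $3$-plane $P\subset\Lambda\otimes\bR$. Projecting the harmonic part of a large perturbation to $P\setminus\{0\}$ gives a map of some degree $d$, and we write $SW_d$ for the invariant in that chamber.
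\begin{itemize}
\item The wall-crossing formula gives $SW_d=SW_0\pm d$. The invariant $SW_0$ is natural under pull-back and vanishes for a product bundle \cite{LL,B2}.
\item Suppose that the fibres carry a smooth family of symplectic forms $\omega$ with $c_1=0$ and $\delta\cdot[\omega]\leq0$. Then $SW_d=0$, where $d$ is the degree of the projection of $[\omega]$. Indeed Taubes's estimate \cite{T}, which is uniform over a compact family, shows that there are no solutions when the perturbation is a large multiple of $\omega$.
\item For each $\delta$ there is a bundle over $S^2$ with $SW_0=\pm1$ \cite{B2}.
\end{itemize}

\begin{lem}\label{roots}
If $\omega_1,\omega_2,\omega_3$ are closed forms making a hypersymplectic triple on a $K3$ surface, then no root is orthogonal to all the $[\omega_i]$.
\end{lem}

Suppose that $\delta$ were such a root. Apply the facts above to the product bundle over $S^2$, with the forms $\sum v_i\omega_i$ for $v\in S^2$. These are symplectic with $c_1=0$, and the degree is $\pm1$. The first fact gives $SW_d=\pm1$ and the second gives $SW_d=0$, a contradiction.

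This use of a sphere of symplectic forms goes back to Li and Liu \cite{LL}. The lemma also follows from the recent deformation theorem for hypersymplectic structures \cite{O}.

\subsection{The nodal fibres}

\begin{prop}\label{nec}
If $\phi$ is a closed $G_2$-structure for which a KL fibration has co-associative fibres, then the associated section $h$ is admissible.
\end{prop}

Over $B\setminus L$ this follows from (\ref{der}) and Lemma \ref{roots}. Near $L$ we work in a chart (\ref{chart}). By continuity, $\phi$ also vanishes on the smooth part of a nodal fibre.

\medskip

{\bf Step 1: the vanishing period.} As $\zeta\to0$ along a ray, the tangent space of the fibre through $\zeta$ converges to a complex hyperplane in $\bC^3$, and every complex hyperplane arises in this way. So the restriction of $\phi(0,t)$ to $\bC^3$ vanishes on all complex hyperplanes.

Its $(2,1)$ part $\vartheta$ then satisfies $\vartheta(v,v',\bar v)=0$ for all $v,v'$, which forces $\vartheta=0$. A positive form does not vanish on a real hyperplane. Hence
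$$\phi(0,t)|_{\bC^3}=\Re\big(a(t)\,d\zeta_1d\zeta_2d\zeta_3\big),\qquad a(t)\neq0 .$$

Rescale $\zeta$ by $r^{1/2}$ and $w$ by $r$. On compact subsets of a slice $t={\rm const.}$, the rescaled map $\pi$ converges smoothly to $q$, and $r^{-3/2}\phi$ converges smoothly to this constant form. We can choose vanishing spheres which converge to the standard ones. For the model, the period is the integral over the real $3$-ball $\sqrt w\,B^3$, namely
$$U=\pm\tfrac{4\pi}3\,\Re(a(t)w^{3/2}).$$
By (\ref{der}), the $w$-derivatives of $u-U$ are $o(r^{1/2})$.

The vector $\partial_t$ has a bounded lift $\partial_t+O(|\zeta|^2)$, and the vanishing sphere has area $O(r)$. So $\partial_tu=O(r)$. Finally $u\to0$ as $r\to0$, because $u$ is the integral of a smooth $2$-form over the vanishing sphere. This proves the second condition in Definition 2.

\medskip

{\bf Step 2: the other periods.} Remove a small neighbourhood $\{|\zeta|<\rho\}$ of the critical set. Over a sufficiently small ball in $B$, what remains is a smooth bundle, including over $L$. Its fibre $X^0$ is a $K3$ surface with a neighbourhood of the vanishing sphere removed.

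Since $\partial X^0=\bR{\bf P}^3$, both the ordinary and the compactly supported real second cohomology of $X^0$ are identified with $\delta^\perp$. Now $h^\perp$ is the class of $\eta$ on $X^0$, so it extends smoothly across $L$.

For $w\neq0$ and a non-zero constant vector $\xi$ we have
$$(\partial_\xi h^\perp)^2=(\partial_\xi h)^2+\tfrac12(\partial_\xi u)^2\geq\int_{X^0}\omega(\xi)^2 .$$
The right hand side has a positive limit as $w\to0$. Thus the derivative of $h^\perp$ along $L$ maps onto a positive $3$-plane.

\medskip

{\bf Step 3: no excess roots.} Suppose that a root $\delta'\neq\pm\delta$ is orthogonal to this plane at a point $p\in L$. There is a class in $\delta^\perp$ which pairs to $1$ with $\delta'$. Represent it by a closed form $\alpha$ of compact support in the interior of $X^0$, and regard $\alpha$ as a form on all the nearby fibres.

Let $\omega_1,\omega_2,\omega_3$ be the co-ordinate components of $\omega$ on a smooth fibre near $p$. Since $du\to0$, the numbers $e_i=\delta'\cdot[\omega_i]$ tend to zero as this fibre approaches $p$. On the support of $\alpha$, the triple $\omega_i$ converges to a hypersymplectic triple.

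Hence $\omega_i-e_i\alpha$ is a closed hypersymplectic triple on a smooth fibre close enough to $p$. Its classes are orthogonal to $\delta'$, contradicting Lemma \ref{roots}.

\medskip

This proves Proposition \ref{nec}. With (\ref{normal}), it gives the ``only if'' part of Theorem 1.

\section{From sections to $3$-forms}

\subsection{Background on $K3$ surfaces}

Let $\cD$ be the period domain of lines $[\kappa]\subset\Lambda\otimes\bC$ with $\kappa^2=0$ and $\kappa\cdot\bar\kappa>0$. We use the following results.

\begin{enumerate}
\item[(A)] Let $[\kappa]\in\cD$, and let $k$ be real with $k\cdot\kappa=0$ and $k^2>0$. If no root is orthogonal to both, there is a marked $K3$ surface with period $[\kappa]$ and K\"ahler class $k$. It is unique up to unique isomorphism. Also, a real $(1,1)$ class in the positive cone which is positive on every curve is K\"ahler \cite[Chapter VIII]{BHPV}.

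\item[(B)] Let $T$ be an oriented $3$-dimensional vector space, with an isomorphism to a positive $3$-plane orthogonal to no root. By (A) and Yau's theorem \cite{Y}, this map is given by the classes of a hyperk\"ahler triple on a marked $K3$ surface, inducing the given orientation of $T$. This is unique up to unique isomorphism, and these manifolds form a smooth universal family; see \cite[Section 3]{B2}.

\item[(C)] Let $Y$ be obtained from a marked $K3$ surface $X$ by contracting one smooth rational curve, of class $\delta$. Then $Y$ has a universal deformation, whose base is identified by periods with an open set in the complex manifold $\cD/\langle s\rangle$. The singular fibres lie over the image of $\delta^\perp$, and near the node the family has the form $(\zeta,y)\mapsto(q(\zeta),y)$. After base change to $\cD$ it is simultaneously resolved by the Kuranishi family of $X$ \cite{BW}.
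\end{enumerate}

\subsection{A model near the link}

Let $h$ be admissible, and fix a component of $L$. Write the $1$-jet of $h^\perp$ along it as $\gamma(t)+\Re(\kappa_0(t)w)$, and put $k=\gamma'$. Choose the tubular co-ordinates so that, along $L$, the $w$-planes are orthogonal to $L$ and $w$ is conformal for the induced metric. Then
$$\kappa_0^2=0,\qquad \kappa_0\cdot k=0,\qquad k^2>0 .$$
The only roots orthogonal to both $\kappa_0$ and $k$ are $\pm\delta$. We choose the direction of $t$ so that the model below induces the given orientation of $B$.

\begin{prop}\label{model}
Let $\beta:\bR/\bZ\to\bC^*$ be smooth. Over a thin tube about this component there is a KL fibration with cohomology bundle $\cH$, and a closed positive form $\phi_0$ on it with co-associative fibres, such that:
\begin{enumerate}
\item its section $h_0$ satisfies the numbered conditions of Definition 2, the $1$-jet of $h_0^\perp$ along $L$ is $\gamma+\Re(\kappa_0w)$, and $\delta\cdot h_0$ is a positive multiple of $-\Re(\beta w^{3/2})$;
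\item each smooth fibre is a complex $K3$ surface, on which the $w$-components of $\omega$ are the real and imaginary parts of a holomorphic $2$-form, and $\omega(\partial_t)$ is taming.
\end{enumerate}
\end{prop}

We first work over a disc with co-ordinate $x$, and at the end put $w=\epsilon x$.

\medskip

{\bf Step 1: the complex surfaces.} For small $\mu>0$, (A) gives a marked surface $X_t$ with period $[\kappa_0(t)]$ and K\"ahler class $k(t)-\mu\delta$. It does not depend on $\mu$. The class $\delta$ is effective, and $k$ is nef. By the Hodge index theorem, any irreducible curve orthogonal to $k$ is a $(-2)$-curve, so it has class $\delta$. Thus $\delta$ is represented by a smooth rational curve $C$. Let $Y_t$ be its contraction.

Define
$$\kappa=\kappa_0+\beta\sqrt x\,\delta+\frac{\beta^2x}{\kappa_0\cdot\bar\kappa_0}\,\bar\kappa_0 .$$
Then $\kappa^2=0$, and changing the sign of $\sqrt x$ applies $s$. So $[\kappa]$ is a map to $\cD/\langle s\rangle$, holomorphic in $x$ and smooth in $t$. It is transverse to the discriminant, since $(\kappa\cdot\delta)^2=4\beta^2x$.

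For $t$ near $t_0$, pull back the universal deformation of $Y_{t_0}$ by this map. K\"ahler classes persist under small deformations, so by (A) the fibre over $(0,t)$ is canonically $Y_t$. The deformation is also universal at that point. Hence these local families are canonically identified on overlaps, after shrinking the disc. In the same way the linear part of $g$ identifies the families at $t$ and $t+1$.

We obtain a smooth $7$-manifold $\cY$ over $\{|x|\leq\rho\}\times\bR/\bZ$, with cohomology bundle $\cH$. By (C) and transversality, the projection has the form (\ref{chart}) at its critical points.

The slices $\cY_t$ are complex threefolds, and they are the fibres of a smooth bundle over the circle. Each retracts to $Y_t$, so
$$H^2(\cY_t;\bR)=\delta^\perp,\qquad H^3(\cY_t;\bR)=0 .$$
The relative dualising sheaf is trivial on each fibre. Normalise a generator by its pairing with $\bar\kappa_0$, so that its class on the smooth fibres is $\kappa$. Its product with $dx$ is a nowhere vanishing holomorphic $3$-form $\Omega_t$ on $\cY_t$, smooth in $t$.

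\medskip

{\bf Step 2: taming forms.} We claim that, after reducing $\rho$, there is a smooth periodic family of closed taming forms $\sigma_t$ on $\cY_t$ in the classes $k(t)$.

Fix $t$ and take a K\"ahler form on $X_t$ in the class $k-\mu\delta$. Let $\zeta$ be co-ordinates on $\cY_t$ at the node $p$. The form $i\partial\bar\partial\log|\zeta|^2$ extends smoothly over $C\subset X_t$, with positive degree on $C$.

On a small pseudoconvex neighbourhood of $C$ the second cohomology is one-dimensional, and $H^1({\cal O})=0$ because the node is a rational singularity. So off $C$ our K\"ahler form has a local potential $c\log|\zeta|^2+\psi$, with $c>0$ and $\psi$ smooth on $X_t$. This potential tends to $-\infty$ at $p$. Replace it by its regularised maximum with $|\zeta|^2-A$, for large $A$.

We get a K\"ahler form $\sigma$ on $Y_t\setminus\{p\}$ which equals $i\partial\bar\partial|\zeta|^2$ near $p$. Its class in $H^2(Y_t)$ is $k$, since that group injects into the cohomology of the complement of a neighbourhood of $p$.

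Choose a closed form $\sigma'$ on $\cY_t$ in the class $k$ which also equals $i\partial\bar\partial|\zeta|^2$ near $p$. Since $H^2_c(Y_t\setminus\{p\})=H^2(Y_t)$, we have $\sigma-\sigma'=d\alpha$ on $Y_t\setminus\{p\}$, with $\alpha$ of compact support. Extend $\alpha$ to $\cY_t$, vanishing near $p$. For large $A'$ the closed form
$$\sigma'+d\alpha+A'\,i\,dx\wedge d\bar x$$
is taming along $Y_t$, and so on a neighbourhood of $Y_t$.

For nearby values of $t$, transport this form by a local trivialisation, and correct its class with small multiples of fixed closed forms. The conditions on $\sigma_t$ are convex, so a partition of unity in $t$ proves the claim.

\medskip

{\bf Step 3: the $3$-form.} Since $H^3(\cY_t)=0$, there is a smooth periodic family of $2$-forms $\eta_t$ with $d\eta_t=\Re\Omega_t$. Adding closed forms, we arrange that the class of $\eta_t$ on the fibre over $x$ tends to zero with $x$. This class is then $\Re\int_0^x\kappa\,dx$. Extend the $\eta_t$ to a $2$-form $\eta$ on $\cY$ and set
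$$\phi_0=\epsilon\,d\eta+dt\wedge\sigma_t .$$

This form is closed. On a slice it restricts to $\epsilon\,\Re\Omega_t$, so it vanishes on the fibres. Pointwise it has the shape $\epsilon\,\Re\Omega_t+dt\wedge(\sigma_t+O(\epsilon))$. For small $\epsilon$ the second factor is taming, so $\phi_0$ is positive everywhere, including along the critical circle.

By (\ref{der}) its section is
$$h_0=\gamma(t)+\epsilon\,\Re\int_0^x\kappa\,dx .$$
With $w=\epsilon x$ this gives
$$h_0^\perp=\gamma+\Re(\kappa_0w)+O(|w|^2),\qquad \delta\cdot h_0=-\tfrac43\epsilon^{-1/2}\,\Re(\beta w^{3/2}).$$
The second item of the proposition is clear from the construction. This proves Proposition \ref{model}.

\subsection{The global construction}

We now complete the proof of Theorem 1. On each component of $L$, use the first part of Lemma \ref{germ} to choose $\beta$ so that the leading term of $\delta\cdot h_0$ is homotopic to that of $\delta\cdot h$. By the second part we may then suppose that $h=h_0$ on a thin tubular neighbourhood $N$ of $L$.

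\medskip

{\bf Step 1: the fibration.} Applying (B) to $dh$ gives a smooth bundle of hyperk\"ahler $K3$ surfaces over $B\setminus L$, with cohomology bundle $\cH$. We compare it with $\cY$ over $N\setminus L$.

On a smooth fibre of $\cY$, the form $\omega(\partial_t)$ is closed and taming. So the $(1,1)$ part of its class is positive on all curves and pairs positively with K\"ahler classes. It has positive square because $h$ is positive. By (A) it is a K\"ahler class.

Yau's theorem now puts a hyperk\"ahler triple in the classes $dh$ on each smooth fibre of $\cY$, depending smoothly on the base point. By uniqueness in (B), this identifies the two bundles over $N\setminus L$. Gluing them gives a KL fibration $\pi:M\to B$.

Over $N\setminus L$ we have two closed triples on each fibre, in the same classes. Their $w$-components agree and their $t$-components are both taming. Interpolate linearly between them, using a cut-off function on $B$. The result is a fibrewise closed hypersymplectic element $\omega$ over $B\setminus L$ with $[\omega]=dh$. It is induced by $\phi_0$ over a smaller tube $N'$, and it is hyperk\"ahler outside $N$.

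\medskip

{\bf Step 2: a closed form.} Over a ball in $B\setminus L$ with co-ordinates $t_i$, trivialise the fibration and choose a family $\eta$ of closed $2$-forms on the fibres in the classes $h$. Then $\omega(\partial_i)-\partial_i\eta=d_f\alpha_i$ for smooth families of $1$-forms $\alpha_i$, where $d_f$ is the derivative along the fibres. The closed form
$$d\Big(\eta-\sum dt_i\wedge\alpha_i\Big)$$
vanishes on the fibres and induces $\omega$.

Cover $B$ by the interior of $N'$ and finitely many such balls. Let $\phi_j$ be the corresponding closed forms, including $\phi_0$. With a subordinate partition of unity $\psi_j$ on $B$, put $\phi'=\sum\psi_j\phi_j$. This vanishes on the fibres, induces $\omega$, and equals $\phi_0$ near the singular fibres.

Every term of a difference $\phi_j-\phi_l$ contains at least two differentials from the base. Locally $d\phi'=\sum_j d\psi_j\wedge(\phi_j-\phi_l)$, so
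$$d\phi'=\alpha\wedge\pi^*\nu ,$$
where $\nu$ is a positive volume form on $B$ of integral $1$, and $\alpha$ is a $1$-form along the fibres.

Since $d\phi'$ is closed, $d_f\alpha=0$. The fibres have $H^1=0$, so $\alpha=d_fF$ for a unique function $F$ with mean zero for a chosen family of fibre volume forms. This function is smooth and vanishes near the singular fibres. Thus $\phi=\phi'-F\pi^*\nu$ is closed. It still induces $\omega$, and it equals $\phi_0$ near the singular fibres.

\medskip

{\bf Step 3: positivity.} Consider $\phi+R\,\pi^*\nu$. At the critical points of $\pi$ it equals $\phi_0$. At the other points near the singular fibres it is positive for all $R\geq0$, by the linear algebra of Section 2.1. On the compact remainder of $M$ it is positive for large $R$, because $\omega$ is hypersymplectic. Its fibres are co-associative, and its class is $[\phi]+R[B]$.

Finally, the fibre classes of any local primitive of $\phi$ have derivative $dh$. They therefore differ from $h$ by a local section of $\underline\cH$. Hence $b[\phi]=\chi$, and Theorem 1 is proved.

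\section{Two counterexamples}

\subsection{A section with a one-pronged singularity}

We prove the first item of Theorem 2.

Start with a degeneration of $K3$ surfaces over a disc, with smooth total space and one node, and let $\delta$ be the vanishing class. Make the base change $x=v^2-c$, with $c$ small and non-zero. The new family has two nodal fibres, each with monodromy $s$.

Over the boundary circle this family is smoothly isomorphic to the one with $c=0$, which is trivial there by simultaneous resolution. So we can glue in a product bundle to get a Lefschetz fibration over $T^2$ with two critical values. Let $M\to T^3$ be its product with a circle.

\medskip

{\bf The section.} In the plane with co-ordinates $(y_1,y_2)$, let $\Gamma$ be the union of the $y_1$-axis and a segment going upwards from a point $p$ on the axis to a point $p'$. Bend the three edges at $p$ so that they meet at equal angles.

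We define a two-valued function $u$, branched at $p$ and $p'$, with zero set $\Gamma$. On the plane cut along the segment, it will be positive above $\Gamma$ and negative below. In suitable linear co-ordinates take
$$u=\Im z^3\ \text{ near }p,\qquad u=|z|^2\,\Im z\ \text{ near }p' .$$
Extend it to a neighbourhood of $\Gamma$ so that it vanishes simply along the edges and equals $y_2$ far away.

For small $a>0$ the curves $u=\pm a$ are embedded lines, horizontal outside a compact set. Straightening them by compactly supported diffeomorphisms, we extend $u$ over the two remaining half-planes without critical points, and with $u=y_2$ outside a compact set. Taking a large square as fundamental domain, $du$ descends to $T^2$. It is bounded, and non-zero away from $p$ and $p'$.

Choose a linear isomorphism $\ell$ from $\bR^3$ to a positive $3$-plane in $\delta^\perp$ which is orthogonal to no other root than $\pm\delta$. Then
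$$h=\ell-\tfrac12\epsilon\,u\,\delta$$
is a smooth section of some $\cH_\chi$. For small $\epsilon$ it is positive, and only $\pm\delta$ can be orthogonal to its tangent planes. Since $du\neq0$ off $L$, it avoids excess $-2$ classes. It fails to be trivalent over $p'$.

\medskip

{\bf Non-existence.} Suppose that some fibration with this link and this $\cH$ has a closed $G_2$-structure with co-associative fibres. By Proposition \ref{nec} and (\ref{normal}), there is an admissible section $h$ with vanishing period $\Re(\beta(t)z^3)$ near both components of $L$.

The sign of $\delta$ defines a branched double cover $\Sigma\times S^1$ of $T^3$, where $\Sigma$ has genus $2$. On it, $\alpha=\delta\cdot dh$ is a closed $1$-form. It vanishes only along two circles, and near these it is $d\,\Re(\beta z^3)$.

Since $\alpha$ is anti-invariant under the covering involution, its class is pulled back from $\Sigma$. The class is non-zero, since a primitive of $\alpha$ has no local maximum. Add a small closed form from $\Sigma$ which vanishes near the branch points, and rescale. We may then suppose that the class is primitive and integral.

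Let $\hat\Sigma$ be the corresponding infinite cyclic cover. On $\hat\Sigma\times S^1$ we have $\alpha=dG$, where $G$ is proper and has two critical circles in each unit interval of values. Let $G_0$ be a primitive, on $\hat\Sigma$, of a harmonic form in the same class. Then $|G-G_0|\leq C$ for some integer $C$. Adding constants, we suppose that the integers are regular values of both functions.

Now lift to $\hat\Sigma\times\bR$, and write
$$A_n=\{G\leq n\},\qquad A^0_n=\{G_0\leq n\}.$$
The critical circles lift to lines. Along a line, $\beta$ has a cube root, so $G$ has the local form ${\rm const.}+\Re z^3$. The set where $\Re z^3<0$ consists of three sectors, so crossing such a line has the homological effect of attaching two $1$-cells.

Thus for integers $m<n$ the rational homology of $(A_n,A_m)$ lies in degree $1$ and has dimension $4(n-m)$. For $n>2C$, the exact sequences of triples show that
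$$H_1(A_n,A_0)\to H_1(A_n,A_{2C})$$
is surjective and that
$$H_1(A_n,A_{2C})\to H_1(A_{n+2C},A_{2C})$$
is injective. Their composite has rank $4(n-2C)$.

This composite factors through $H_1(A^0_{n+C},A^0_C)$. That group is the first homology of the compact surface $\{C\leq G_0\leq n+C\}\subset\hat\Sigma$ relative to its lower boundary. The relative Euler characteristic is $-2n$, since $\Sigma$ has genus $2$. By the maximum principle every component meets both boundaries, so the relative $H_0$ and $H_2$ vanish. The group therefore has dimension $2n$.

We conclude that $4(n-2C)\leq2n$ for all large $n$, which is a contradiction.

\subsection{A bundle of the wrong smooth type}

We prove the second item of Theorem 2.

Fix a root $\delta$ and take Baraglia's bundle over $S^2$ with $SW_0=\pm1$. Pull it back to $T^2$ by a map of degree one, and let $M\to T^3$ be the product with a circle. The cohomology bundle is trivial. Any linear map onto a positive $3$-plane orthogonal to no root gives a maximal positive section of some $\cH_\chi$, avoiding $-2$ classes.

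Suppose that $M$ has a closed $G_2$-structure with co-associative fibres, with section $h$. By Lemma \ref{roots}, the closed $1$-form $\alpha=\delta\cdot dh$ on $T^3$ is nowhere zero. Choose a vector field $\xi$ with $\alpha(\xi)<0$. The forms $\omega(\xi)$ are symplectic on the fibres, with $c_1=0$, and pair negatively with $\delta$. So over $T^2$ we have $SW_d=0$, where $d$ is the degree of the projection of $\partial_\xi h$ to $P$.

The projection of $dh$ to $P$ trivialises the tangent bundle of $T^3$. Therefore the Euler number of $\ker\alpha$ on $T^2$ is $\pm2d$.

Approximating $\alpha$ by a closed form with rational periods, we see that $\ker\alpha$ is homotopic to the vertical tangent bundle of a fibration of $T^3$ over a circle \cite{Ti}. The components of the fibre are tori, and the monodromy of a component is isotopic to the identity because $b_1(T^3)=3$. So $\ker\alpha$ is trivial and $d=0$.

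This gives $SW_0=0$, contrary to the choice of bundle. A torsion-free structure is in particular closed, so this example contradicts both parts of the conjecture and completes the proof of Theorem 2.

\end{document}
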